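\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Lat}{\mathcal{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Homological stability over group rings of free groups]{Homological stability for general linear groups over group rings of free groups}
\author{Claude}
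\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral group ring of a non-abelian free group $F$ has infinite stable rank, so the classical stability theorems for general linear groups do not apply to it. We prove that homological stability holds nevertheless. For every principal ideal domain $A$, the map $H_i(\GL_n(A[F]);\ZZ)\to H_i(\GL_{n+1}(A[F]);\ZZ)$ is an isomorphism if $n\geq 3i+5$. When $A$ is a field, $n\geq 2i+2$ suffices.

We first show that the complex of partial bases of $A[F]^n$ is Cohen-Macaulay if $A$ is a field. We then show that inverting a prime of $A$ does not change its homotopy groups in a range. As applications, we compute the rational homology of $\GL_n(\ZZ[F])$ in the stable range, and prove that this group is generated by elementary and diagonal matrices for $n\geq 10$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For many rings $R$, the homology of $\GL_n(R)$ in a fixed degree does not depend on $n$ once $n$ is large. This property, called homological stability, turns computations in algebraic $K$-theory into statements about matrices of a fixed size. It is usually proved by letting $\GL_n(R)$ act on a highly connected complex, such as the complex $B(R^n)$ of partial bases of $R^n$. Maazen \cite{Maazen} treated Euclidean rings in this way, and van der Kallen \cite{vdK} treated all rings of finite stable rank.

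Integral group rings are of particular interest in topology. They have finite stable rank when the group is virtually polycyclic. The same class of groups appears in Friedrich's extension \cite{Friedrich} of the stability theorem of Galatius and Randal-Williams \cite{GRW} to manifolds that are not simply connected. The most basic groups outside this class are the non-abelian free groups $F$. The $K$-theory of $\ZZ[F]$ has been known in terms of that of $\ZZ$ since the work of Waldhausen \cite{Wal}. However, the stable rank of $\ZZ[F]$ is infinite (see Example~\ref{ex:sr}), and to our knowledge it has remained open whether the groups $\GL_n(\ZZ[F])$ are homologically stable.

In this paper we show that they are. Let $R=A[F]$, where $A$ is a principal ideal domain and $F$ is any free group. Our main result, Theorem~\ref{thm:stability}, states that
\[ H_i(\GL_n(R);\ZZ)\longrightarrow H_i(\GL_{n+1}(R);\ZZ) \]
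is surjective, respectively bijective, in the ranges given in Table~\ref{tab:ranges}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$A$ & $B(R^n)$ is $k$-connected & Surjective on $H_i$ & Bijective on $H_i$\\
\hline
Field & $n\geq k+2$ & $n\geq 2i+1$ & $n\geq 2i+2$\\
PID & $n\geq 3k+6$ & $n\geq 3i+4$ & $n\geq 3i+5$\\
\hline
\end{tabular}
\medskip
\caption{Connectivity and stability ranges for $R=A[F]$}
\label{tab:ranges}
\end{table}

The proof has two parts, which together replace the general position arguments that a stable rank condition provides. When $A$ is a field, we exhaust $R^n$ by finite-dimensional subspaces on which $R^n$ has a presentation with relations of length one. Such a subspace can be shrunk one dimension at a time, and we follow the complex of partial bases along this process. These presentations are modeled on Waldhausen's Mayer-Vietoris presentations \cite{Wal}. The shrinking step is a leading term argument in the spirit of Cohn's weak algorithm, and the retraction of links that we use goes back to Maazen.

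For general $A$, the leading coefficients need not be units and this argument fails. We prove instead that $B(R^n)\to B(R[1/p]^n)$ is an isomorphism on homotopy groups in a range, for every prime $p$ of $A$. For this we cover the second complex by the complexes of partial bases of its $R$-lattices. Two nearby lattices share a subcomplex defined by congruences modulo $p$, and the main point is that all sufficiently large congruence subcomplexes have the same low-dimensional homotopy groups. Changing a lattice one prime at a time is the method by which Seshadri \cite{Ses} and Bass \cite{Bass} proved that projective modules are free.

The earlier unstable results that we know for rings of this kind concern low degrees. Besides the theorem of Bass, they include the work of Cohn \cite{Cohn64,Cohn66} on generators of general linear groups over free algebras and free group algebras with field coefficients, and that of Silvester \cite{Sil} on $K_2$. We do not treat unitary groups, so we make no claim about moduli spaces of manifolds (see Question~\ref{q:unitary}).

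\medskip

Section~\ref{sec:tools} collects the facts on posets and group rings that we need. Section~\ref{sec:field} deals with field coefficients, and Section~\ref{sec:pid} with principal ideal domains. In Section~\ref{sec:stability} we derive homological stability and its consequences, and state two questions.

\section{Posets, complexes and partial bases}
\label{sec:tools}

\subsection{General homotopy lemmas}

All simplicial complexes are finite-dimensional, and simplices are non-empty. We identify a complex with its face poset, and a poset with its geometric realization. We write $|\sigma|$ for the number of vertices of a simplex $\sigma$. A space is $(-1)$-connected if it is non-empty, and every space is $m$-connected for $m\leq -2$. The join of an $m$-connected and an $m'$-connected complex is $(m+m'+2)$-connected.

A map is \emph{$m$-connected} if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$, for all base points. We call it a \emph{$k$-isomorphism} if it is bijective on $\pi_i$ for all $i\leq k$. A complex $K$ is \emph{weakly Cohen-Macaulay of dimension $d$}, or $\mathrm{wCM}_d$, if it is $(d-1)$-connected and $\Lk_K(\sigma)$ is $(d-1-|\sigma|)$-connected for every $\sigma\in K$. In that case $\Lk_K(\sigma)$ is $\mathrm{wCM}_{d-|\sigma|}$. If moreover $\dim K=d$, then $K$ is \emph{Cohen-Macaulay}.

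We use Quillen's fiber theorem \cite{Qui78} in the form given in \cite[Theorem 5.3]{PW}.

\begin{theorem}
\label{thm:fiber}
Let $f:P\to Q$ be a map of posets of finite height and let $m\geq -1$. If $f^{-1}(Q_{\leq q})*Q_{>q}$ is $m$-connected for all $q\in Q$, then $f$ is $(m+1)$-connected.
\end{theorem}

An \emph{inflation} of $K$ is a complex $\widetilde K$ with a surjection from its vertex set to that of $K$, whose simplices are the sets that map bijectively to a simplex of $K$. Any choice of one preimage for each vertex gives a \emph{section} $K\to\widetilde K$. The next lemma is a weak form of results in \cite[Section 6]{BWW} and \cite[Section 5]{PW}.

\begin{lemma}
\label{lm:inflation}
Let $\widetilde K$ be an inflation of $K$.
\begin{enumerate}
\item If $\Lk_K(\sigma)$ is $(k-|\sigma|)$-connected for all $\sigma\in K$, then every section $K\to \widetilde K$ is a $k$-isomorphism.
\item If $K$ is $\mathrm{wCM}_d$, then so is $\widetilde K$.
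\end{enumerate}
\end{lemma}

\begin{proof}
The preimage of a closed simplex $\sigma$ is a join of $|\sigma|$ non-empty sets, so it is $(|\sigma|-2)$-connected. Under the hypothesis of item 1, the map $\widetilde K\to K$ is therefore $(k+1)$-connected by Theorem~\ref{thm:fiber}. This gives item 1. Item 2 follows, since links in $\widetilde K$ are inflations of links in $K$.
\end{proof}

\begin{lemma}
\label{lm:selection}
If $K$ is $\mathrm{wCM}_d$ and $m\geq 1$, then the poset $K^{[m]}$ of simplices with at least $m$ vertices is $(d-m)$-connected.
\end{lemma}

\begin{proof}
We may assume $d-m\geq -1$, and we argue by induction on $m$. For $\sigma\in K$, consider $\{\tau\in K^{[m]}:\tau\supseteq\sigma\}$. This poset has a minimum if $|\sigma|\geq m$. Otherwise it is isomorphic to $\Lk_K(\sigma)^{[m-|\sigma|]}$, which is $(d-m)$-connected by induction. By Theorem~\ref{thm:fiber} for the opposite posets, $K^{[m]}\to K$ is $(d-m+1)$-connected. Since $K$ is $(d-1)$-connected, the claim follows.
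\end{proof}

\begin{lemma}
\label{lm:cells}
Let $K$ and $L$ be complexes. For $\sigma\in K$ let $D(\sigma)\subseteq L$ be an $(m-|\sigma|)$-connected subcomplex, with $D(\sigma)\subseteq D(\tau)$ whenever $\tau\subseteq\sigma$. Then the projection from $Y=\bigcup_\sigma \sigma\times D(\sigma)$ to $K$ is $m$-connected.
\end{lemma}

\begin{proof}
Let $CD(\sigma)$ be the cone on $D(\sigma)$, with a common apex for all $\sigma$. The space $\widehat Y=\bigcup_\sigma\sigma\times CD(\sigma)$ deformation retracts to $K$. It is built from $Y$ by attaching the contractible spaces $\sigma\times CD(\sigma)$, in order of increasing $|\sigma|$, along
\[ (\partial\sigma\times CD(\sigma))\cup(\sigma\times D(\sigma))\cong\partial\sigma*D(\sigma). \]
This join is $(m-1)$-connected, so the pair $(\widehat Y,Y)$ is $m$-connected.
\end{proof}

The following variant of the nerve theorem does not ask the members of the cover to be highly connected.

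\begin{lemma}
\label{lm:cover}
Let $k\geq 0$, let $Q$ be a poset of finite height, and let $(K_q)_{q\in Q}$ be subcomplexes of $K$ with $K_q\subseteq K_{q'}$ for $q\leq q'$. Assume that:
\begin{enumerate}
\item $Q$ is $(k+1)$-connected;
\item $Q_\sigma=\{q\in Q:\sigma\in K_q\}$ is $k$-connected for all $\sigma\in K$;
\item $K_q\to K_{q'}$ is a $k$-isomorphism for all $q\leq q'$.
\end{enumerate}
Then every inclusion $K_q\to K$ is a $k$-isomorphism.
\end{lemma}

\begin{proof}
We have $\hocolim_Q K_q=\bigcup_\sigma\sigma\times Q_\sigma$. By (2) and Lemma~\ref{lm:cells}, its projection to $K$ is $(k+1)$-connected. Let $P_k$ be a functorial $k$th Postnikov section. The maps $K_q\to P_kK_q$ are $(k+1)$-connected, and hence so is $\hocolim_Q K_q\to\hocolim_Q P_kK_q$. By (3), the diagram $q\mapsto P_kK_q$ consists of weak equivalences. Thus $P_kK_q$ is the homotopy fiber of $\hocolim_Q P_kK_q\to Q$, by the lemma used to prove Theorem B in \cite{Qui73}. By (1), the inclusion of this fiber is a $k$-isomorphism.
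\end{proof}

\subsection{Group rings of free groups}

From now on, $F$ is a free group, $A$ is a commutative principal ideal domain (possibly a field), and $R=A[F]$. Modules are right modules, and \emph{free} means free of finite rank. The rank is well defined because of the augmentation $R\to A$. We need two classical results.

\begin{theorem}
\label{thm:classical}
The following hold:
\begin{enumerate}
\item \cite{Bass} Every finitely generated projective $A[F]$-module is free.
\item \cite{Cohn64} If $A$ is a field, every finitely generated submodule of a free $A[F]$-module is free.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{partial basis} of a free module $M$ is a subset of a basis. The non-empty partial bases are the simplices of the complex $B(M)$.
\end{definition}

Write $\sigma R$ for the span of a set $\sigma\subseteq M$. By item 1 of Theorem~\ref{thm:classical}, a finite set $\sigma$ is a partial basis if and only if the map $R^\sigma\to M$ has a left inverse. In particular, a partial basis of $M$ that lies in a free submodule $N$ is a partial basis of $N$. Also, for $\sigma\in B(M)$, a set lies in the link of $\sigma$ if and only if it maps bijectively to a simplex of $B(M/\sigma R)$. We use these facts without further mention.

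\begin{example}
\label{ex:sr}
If $F$ is non-abelian, then $\ZZ[F]$ has infinite stable rank. Indeed, let $L$ be the Leavitt algebra over $\mathbb F_7$ with $L\cong L^2$ as modules. It has four algebra generators $a_1,\ldots,a_4$. Let $u\in\GL_9(L)$ be block diagonal with blocks $\left(\begin{smallmatrix} j&a_j\\0&j\end{smallmatrix}\right)$ for $1\leq j\leq 4$ and a last block $(5)$. Then $\prod_{j=1}^4(u-j)^2$ is a non-zero scalar multiple of a matrix unit. Hence $u$ and a cyclic permutation matrix generate the ring $M_9(L)$, which is therefore a quotient of $\ZZ[F]$. This ring does not have invariant basis number, whereas every non-zero quotient of a ring of finite stable rank does.
\end{example}

\section{Partial bases over free group algebras}
\label{sec:field}

In this section $A=\KK$ is a field. Let $S\subseteq F$ consist of the elements of a fixed basis of $F$ and their inverses, and let $|g|$ denote the word length of $g\in F$.

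\begin{definition}
Let $V$ be a finite-dimensional $\KK$-subspace of an $R$-module $M$. For $t\in S$ put $V_t=\{a\in V: at\in V\}$. The \emph{relations of $V$} are the elements
\[ a\otimes t-at\otimes 1\in V\otimes_\KK R,\qquad t\in S,\ a\in V_t. \]
We say that $V$ \emph{presents} $M$ if the map $V\otimes_\KK R\to M$ is surjective and its kernel is generated by the relations of $V$.
\end{definition}

Note that $V_t\,t=V_{t^{-1}}$, and that the relations for $t$ and for $t^{-1}$ generate the same submodule.

\begin{lemma}
\label{lm:presenting}
Let $M$ be free. The following hold:
\begin{enumerate}
\item Every finite subset of $M$ lies in a subspace that presents $M$.
\item If $V$ presents $M$ and $\sigma\subseteq V$, then the image $\overline V$ of $V$ presents $M/\sigma R$.
\item If $V$ presents $M$ and $V_t\neq 0$ for some $t$, then some hyperplane of $V$ presents $M$.
\end{enumerate}
\end{lemma}

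\begin{proof}
Fix a basis $e_1,\ldots,e_n$ of $M$. The elements $e_ig$, with $g\in F$, form a $\KK$-basis.

For item 1, let $V$ be spanned by the $e_ig$ with $g$ in a large finite set of reduced words that is closed under taking prefixes. Modulo the relations of $V$ we have $e_ig\otimes 1\equiv e_i\otimes g$. So the quotient by the relations is generated by the $e_i\otimes 1$, and it maps isomorphically to $M$.

For item 2, let $N$ be the quotient of $\overline V\otimes R$ by the relations of $\overline V$. The surjection $V\otimes R\to N$ kills $\sigma\otimes 1$ and the relations of $V$, so it induces a surjection $M/\sigma R\to N$. Its composite with $N\to M/\sigma R$ is the identity. Thus both maps are isomorphisms.

For item 3, put $E=\sum_t V_t\neq 0$. Among the $e_ig$ that occur in elements of $E$, choose one with $|g|$ maximal, and let $\lambda:M\to\KK$ take the coefficient of $e_ig$. If $a\in V_t$, then $\lambda(a)$ is the coefficient of $e_igt$ in $at\in E$. Hence $\lambda(V_t)=0$ whenever $|gt|>|g|$. This inequality fails for at most one $t$, and $\lambda(E)\neq0$. So there is exactly one $u\in S$ with $\lambda(V_u)\neq 0$.

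Let $V'=V\cap\ker\lambda$, and choose $a\in V_u$ with $\lambda(a)=1$. For $t\neq u^{\pm1}$, both $V_t$ and $V_t\,t$ lie in $V'$. Moreover, $V_u=\KK a\oplus(V_u\cap V')$ and $V_u\,u=V_{u^{-1}}\subseteq V'$. Therefore the kernel of $V\otimes R\to M$ is generated by the relations of $V'$ and the single element $a\otimes u-au\otimes 1$. Since $V=\KK a\oplus V'$ and $au\in V'$, this last relation just eliminates the generator $a$. Hence $V'$ presents $M$.
\end{proof}

\begin{theorem}
\label{thm:field}
If $M$ is a free $\KK[F]$-module of rank $n$, then $B(M)$ is Cohen-Macaulay of dimension $n-1$.
\end{theorem}

\begin{proof}
For a subspace $V$ that presents $M$, let $B_V$ be the full subcomplex of $B(M)$ on the vertices in $V$. By item 1 of Lemma~\ref{lm:presenting}, it suffices to show that $B_V$ is $\mathrm{wCM}_{n-1}$. We argue by induction on $n$, the case $n=0$ being trivial, and then on $\dim V$.

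The link of $\sigma\in B_V$ is an inflation of $B_{\overline V}\subseteq B(M/\sigma R)$. By induction, item 2 of Lemma~\ref{lm:presenting} and Lemma~\ref{lm:inflation}, it is $(n-2-|\sigma|)$-connected. It remains to show that $B_V$ is $(n-2)$-connected.

If all $V_t$ vanish, then $M=V\otimes R$ and $B_V$ is the complex of linearly independent subsets of $V\cong\KK^n$. This is a directed union of independence complexes of finite matroids of rank $n$, which are $(n-2)$-connected \cite{Bjo}.

Otherwise, let $V'=\ker(\lambda:V\to\KK)$ be a hyperplane that presents $M$. By induction, $B_{V'}$ is $(n-2)$-connected. For a simplex $\sigma\in B_V$ disjoint from $V'$, put $L_\sigma=\Lk_{B_V}(\sigma)\cap B_{V'}$ and pick $v\in\sigma$. The map
\[ w\longmapsto w-\frac{\lambda(w)}{\lambda(v)}\,v \]
does not change the image of $w$ in $M/\sigma R$. So it defines a simplicial retraction $\Lk_{B_V}(\sigma)\to L_\sigma$, and $L_\sigma$ is $(n-2-|\sigma|)$-connected. Now $B_V$ is built from $B_{V'}$ by attaching the complexes $\sigma*L_\sigma$, in order of increasing $|\sigma|$, along the $(n-3)$-connected complexes $\partial\sigma*L_\sigma$. Hence $B_V$ is $(n-2)$-connected.
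\end{proof}

We record two consequences. Let $E_n(R)\subseteq\GL_n(R)$ be the subgroup generated by the elementary matrices. The first item below is due to Cohn \cite{Cohn66}.

\begin{corollary}
\label{coro:field}
Let $R=\KK[F]$.
\begin{enumerate}
\item For $n\geq 2$, the group $E_n(R)$ is transitive on the vertices of $B(R^n)$.
\item The poset $T(R^n)$ of proper non-zero direct summands of $R^n$ is $(n-3)$-connected.
\end{enumerate}
\end{corollary}

\begin{proof}
In a Cohen-Macaulay complex, any two maximal simplices are linked by a sequence of exchanges of one vertex. So $\GL_n(R)$ is generated by elementary, diagonal and permutation matrices. The last two kinds normalize $E_n(R)$, and modulo $E_n(R)$ they have the form $\mathrm{diag}(1,\ldots,1,u)$. Since these matrices fix the first basis vector, item 1 follows.

For item 2, we use induction on $n\geq 2$, the case $n=1$ being trivial. Consider the map $\sigma\mapsto\sigma R$ from the $(n-2)$-skeleton of $B(R^n)$ to $T(R^n)$. The fiber below $N$ is $B(N)$, which is $(\rk N-2)$-connected. The interval above $N$ is $T(R^n/N)$, which is $(n-\rk N-3)$-connected. By Theorem~\ref{thm:fiber} the map is $(n-2)$-connected, and its source is $(n-3)$-connected.
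\end{proof}

\section{Congruence subcomplexes and lattices}
\label{sec:pid}

We return to an arbitrary principal ideal domain $A$. Given a prime $p\in A$, a bar denotes reduction modulo $p$. Thus $\overline R=(A/p)[F]$ is a ring to which Section~\ref{sec:field} applies.

\begin{definition}
Let $M$ be a free $R$-module and let $Z\subseteq B(\overline M)$ be a subcomplex. The \emph{congruence subcomplex} of $Z$ is
\[ J(M,Z)=\{\sigma\in B(M):\overline\sigma\in Z\}. \]
If $Z$ consists of all faces of a simplex $s$, we write $J(M,s)$.
\end{definition}

\begin{theorem}
\label{thm:pid}
Let $k\geq -1$ and let $M$ be a free $A[F]$-module of rank $n\geq 3k+6$. The following hold:
\begin{enumerate}
\item $B(M)$ is $k$-connected.
\item $J(M,s)$ is $k$-connected for every prime $p$ and every $s\in B(\overline M)$ with $|s|\geq k+2$.
\end{enumerate}
\end{theorem}

We prove the theorem by induction on $k$, for all $A$ at once. For $k=-1$, item 1 is clear. Item 2 holds because every vertex of $B(\overline M)$ lifts to $B(M)$, by item 1 of Corollary~\ref{coro:field} and the surjectivity of $E_n(R)\to E_n(\overline R)$.

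\emph{For the rest of this section we fix $k\geq 0$, assume the theorem for all smaller values, and let $M$ be free of rank $n\geq 3k+6$.}

\subsection{Comparing congruence subcomplexes}

Let $N$ be free and $\sigma\in J(N,s)$. Denote by $s/\sigma$ the image of $s\setminus\overline\sigma$ in $\overline{N/\sigma R}$. An element of $N/\sigma R$ and an element of $\overline N$ with the same image in $\overline{N/\sigma R}$ have a common lift to $N$. It follows that
\begin{equation}
\label{eq:link}
\Lk_{J(N,s)}(\sigma)\ \text{ is an inflation of }\ J(N/\sigma R,\,s/\sigma).
\end{equation}

\begin{lemma}
\label{lm:links}
Let $-1\leq j\leq k$, let $N$ be free of rank at least $3j+5$, and let $s\in B(\overline N)$ with $|s|\geq j+2$. Then $J(N,s)$ is $(j-1)$-connected, and the link of each of its simplices $\sigma$ is $(j-|\sigma|)$-connected.
\end{lemma}

\begin{proof}
The first claim is part of the inductive hypothesis. For the second, we use induction on $j$. Put $i=j-|\sigma|<k$. We may assume $i\geq -1$. Then $N/\sigma R$ has rank at least $3i+6$ and $|s/\sigma|\geq i+2$. So $J(N/\sigma R,s/\sigma)$ is $i$-connected, and by induction on $j$ the link of each of its simplices $\tau$ is $(i-|\tau|)$-connected. Now apply \eqref{eq:link} and item 1 of Lemma~\ref{lm:inflation}.
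\end{proof}

The next proposition is the key step. The inductive hypothesis readily gives surjectivity on $\pi_k$, and the point is to obtain injectivity as well.

\begin{proposition}
\label{prop:simplex}
Let $s\subseteq s'$ be simplices of $B(\overline M)$ with $|s|\geq k+2$. Then $J(M,s)\to J(M,s')$ is a $k$-isomorphism.
\end{proposition}

\begin{proof}
We may assume that $s'=s\cup\{z\}$ with $z\notin s$. Two vertices with the same reduction are never adjacent. So $J(M,s')$ is obtained from $J(M,s)$ by attaching, for each vertex $v$ with $\overline v=z$, a cone over its link $L_v\subseteq J(M,s)$.

Fix such a $v$, choose $y\in s$, and put $s_0=s\setminus\{y\}$. Since $s'$ is a partial basis, there is a homomorphism $\overline\varphi:\overline M\to\overline R$ with
\[ \overline\varphi(z)=\overline\varphi(y)=1,\qquad \overline\varphi(s_0)=0. \]
Using a basis of $M$ that contains $v$, we lift it to $\varphi:M\to R$ with $\varphi(v)=1$.

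By \eqref{eq:link}, $L_v$ is an inflation of $K=J(M/vR,s)$, where we identify $s$ with its image in $\overline{M/vR}$. Define a section $\iota:K\to L_v$ by sending a vertex over $s_0$ to its unique lift in $\ker\varphi$, and a vertex over $y$ to its unique lift in $\varphi^{-1}(1)$. These lifts do reduce to elements of $s$, because an element of $\overline M$ is determined by its class modulo $z\overline R$ and its value under $\overline\varphi$.

Lemma~\ref{lm:links} applies to $K$ with $j=k$. By Lemma~\ref{lm:inflation}, $\iota$ is a $k$-isomorphism, and so $L_v$ is $(k-1)$-connected. Furthermore, $K$ is obtained from $K_0=J(M/vR,s_0)$ by attaching cones over the links of the vertices over $y$, and these links are $(k-1)$-connected. Hence $\iota:K_0\to L_v$ is $k$-connected.

Now let $w_0\in M$ be any lift of $y$, and put $w=w_0+v(1-\varphi(w_0))$. Then $\overline w=y$ and $\varphi(w)=1$, so $M=wR\oplus\ker\varphi$. Thus $w$ is a vertex of $J(M,s)$ whose link contains $\iota(K_0)$. In particular, $\iota:K_0\to J(M,s)$ is null-homotopic.

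Up to homotopy, $L_v$ is a CW-complex whose $k$-skeleton is a wedge of $k$-spheres. The inclusion of this skeleton factors through $K_0$ up to homotopy, so it is null-homotopic in $J(M,s)$. Therefore attaching the cones over the $L_v$ amounts to adding $(k+1)$-spheres as wedge summands and then attaching cells of dimension at least $k+2$. This does not change $\pi_i$ for $i\leq k$.
\end{proof}

\begin{proposition}
\label{prop:congruence}
Let $Z\subseteq B(\overline M)$ be a subcomplex that is $\mathrm{wCM}_{2k+3}$, and let $s\in Z$ with $|s|\geq k+2$. Then both inclusions
\[ J(M,s)\longrightarrow J(M,Z)\longrightarrow B(M) \]
are $k$-isomorphisms.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lm:cover} to $J(M,Z)$ and its subcomplexes $J(M,q)$, for $q\in Q=Z^{[k+2]}$. The poset $Q$ is $(k+1)$-connected by Lemma~\ref{lm:selection}. For $\sigma\in J(M,Z)$, the poset $Q_\sigma$ has a minimum if $|\sigma|\geq k+2$. Otherwise it is isomorphic to $\Lk_Z(\overline\sigma)^{[k+2-|\sigma|]}$, which is $(k+1)$-connected by the same lemma. The third condition is Proposition~\ref{prop:simplex}. Hence $J(M,s)\to J(M,Z)$ is a $k$-isomorphism.

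By Theorem~\ref{thm:field}, we may take $Z=B(\overline M)$ in this argument. So the composite $J(M,s)\to B(M)$ is also a $k$-isomorphism, and the proposition follows.
\end{proof}

\subsection{The poset of lattices}

Let $M'=M[1/p]$, a free module over $A[1/p][F]$. A \emph{lattice} is the $R$-span of a basis of $M'$. For lattices $\Lambda\supseteq\Lambda'$, apply the augmentation $R\to A$ to a matrix of the inclusion, and let $\ell(\Lambda,\Lambda')$ be the $p$-adic valuation of the determinant. This number is additive along chains.

\begin{lemma}
\label{lm:lattices}
Let $\Lambda$ be a lattice. The following hold:
\begin{enumerate}
\item A submodule $\Lambda'$ with $p\Lambda\subseteq\Lambda'\subseteq\Lambda$ is a lattice if and only if $\Lambda/\Lambda'$ is a free $\overline R$-module. In that case, the rank of $\Lambda/\Lambda'$ is $\ell(\Lambda,\Lambda')$.
\item If $\Lambda'$ is any lattice, then so is $\Lambda\cap\Lambda'$.
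\item If $\Lambda'\subsetneq\Lambda$ is a lattice, then $\ell(\Lambda,\Lambda')\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda/\Lambda'\cong\overline R^{\,m}$, then Schanuel's lemma gives $\Lambda'\oplus R^m\cong\Lambda\oplus R^m$. So $\Lambda'$ is free by Theorem~\ref{thm:classical}, and hence a lattice. The augmented matrix has cokernel $(A/p)^m$, so $\ell(\Lambda,\Lambda')=m$. Conversely, if $\Lambda'$ is a lattice, then $\Lambda/\Lambda'\cong p\Lambda/p\Lambda'$ is a finitely generated submodule of $\Lambda'/p\Lambda'$. It is free by Theorem~\ref{thm:classical}. This proves item 1.

For the other items, put $\Lambda_j=\Lambda\cap p^j\Lambda'$, so that $\Lambda_j=\Lambda$ for $j\ll 0$. The quotient $\Lambda_j/\Lambda_{j+1}$ embeds in the free $\overline R$-module $p^j\Lambda'/p^{j+1}\Lambda'$. If $\Lambda_j$ is a lattice, this quotient is finitely generated, hence free, and so $\Lambda_{j+1}$ is a lattice by item 1. By induction, $\Lambda_0$ is a lattice. If $\Lambda'\subsetneq\Lambda$, one of the quotients with $j<0$ is non-zero, which gives item 3.
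\end{proof}

\begin{definition}
A chain of lattices $\Lambda_0\supseteq\cdots\supseteq\Lambda_r$ is \emph{short} if $p\Lambda_0\subseteq\Lambda_r$ and $\ell(\Lambda_0,\Lambda_r)\leq k+2$. For a possibly empty partial basis $\sigma$ of $M'$, let $\Lat_\sigma$ be the poset of lattices that have $\sigma$ as a partial basis. Let $X_\sigma$ be the subcomplex of short chains in its order complex.
\end{definition}

\begin{lemma}
\label{lm:short}
The complex $X_\sigma$ is $(k+1)$-connected.
\end{lemma}

\begin{proof}
The poset $\Lat_\sigma$ is non-empty and closed under intersections, so it is contractible. It also contains every lattice lying between two of its elements.

We build its order complex from $X_\sigma$. For each pair $\Lambda\supsetneq\Lambda'$ in $\Lat_\sigma$ that is not short, in order of increasing $\ell(\Lambda,\Lambda')$, we add all chains with these two ends. This attaches a contractible complex along the suspension of the open interval $I$ of lattices between $\Lambda'$ and $\Lambda$. It suffices to show that $I$ is $k$-connected, since then $X_\sigma\to\Lat_\sigma$ is $(k+2)$-connected.

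If $p\Lambda\subseteq\Lambda'$, then $\Lambda/\Lambda'$ is free over $\overline R$ of rank at least $k+3$. By item 1 of Lemma~\ref{lm:lattices} we have $I\cong T(\Lambda/\Lambda')$, which is $k$-connected by Corollary~\ref{coro:field}.

If $p\Lambda\not\subseteq\Lambda'$, put $\Gamma_0=\Lambda\cap p^{-1}\Lambda'\neq\Lambda$. Since a power of $p$ kills $\Lambda/\Lambda'$, we have $\Gamma_0\neq\Lambda'$ and $\Gamma\cap\Gamma_0\neq\Lambda'$ for all $\Gamma\in I$. The inclusions $\Gamma\supseteq\Gamma\cap\Gamma_0\subseteq\Gamma_0$ then show that $I$ is contractible.
\end{proof}

For lattices $\Lambda\supseteq\Lambda'$, put $B(\Lambda,\Lambda')=B(\Lambda)\cap B(\Lambda')$. Its simplices are the partial bases of $\Lambda$ that lie in $\Lambda'$. These are also partial bases of every lattice in between.

\begin{lemma}
\label{lm:pair}
If $\Lambda\supseteq\Lambda'$ is short, then the inclusions of $B(\Lambda,\Lambda')$ into $B(\Lambda)$ and into $B(\Lambda')$ are $k$-isomorphisms.
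\end{lemma}

\begin{proof}
The module $N=\Lambda'/p\Lambda$ is a direct summand of $\overline\Lambda$ of rank at least $n-k-2\geq 2k+4$. So $B(N)$ is $\mathrm{wCM}_{2k+3}$ by Theorem~\ref{thm:field}. Since $B(\Lambda,\Lambda')=J(\Lambda,B(N))$, the first claim follows from Proposition~\ref{prop:congruence}.

For the second claim, let $Z$ consist of the subsets of $\Lambda'/p\Lambda'$ that map bijectively to a simplex of $B(N)$ under the split surjection $\Lambda'/p\Lambda'\to N$. Then $Z$ is a subcomplex of $B(\Lambda'/p\Lambda')$ and an inflation of $B(N)$, so it is $\mathrm{wCM}_{2k+3}$. By Proposition~\ref{prop:congruence}, it is enough to show that $B(\Lambda,\Lambda')=J(\Lambda',Z)$.

The inclusion $\subseteq$ is clear. Conversely, let $\sigma\in J(\Lambda',Z)$, and let $i:\sigma R\to\Lambda$ be the inclusion. Modulo $p$ it has a left inverse. Hence there are $\alpha:\Lambda\to\sigma R$ and $\gamma\in\mathrm{End}(\sigma R)$ with $\alpha i=1+p\gamma$. Composing $p:\Lambda\to\Lambda'$ with a retraction $\Lambda'\to\sigma R$, we get $\beta:\Lambda\to\sigma R$ with $\beta i=p$. Then $(\alpha-\gamma\beta)i=1$, so $\sigma$ is a partial basis of $\Lambda$.
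\end{proof}

\subsection{Inverting a prime}

\begin{proposition}
\label{prop:localization}
The inclusion $B(M)\to B(M[1/p])$ is a $k$-isomorphism.
\end{proposition}

\begin{proof}
Let $Q$ be the opposite of the face poset of $X_\emptyset$. For a short chain $q=(\Lambda_0\supsetneq\cdots\supsetneq\Lambda_r)$ put
\[ K_q=B(\Lambda_0)\cap\cdots\cap B(\Lambda_r)=B(\Lambda_0,\Lambda_r)\subseteq B(M'). \]
For $\sigma\in B(M')$, the poset $Q_\sigma$ is the opposite of the face poset of $X_\sigma$. So the first two conditions of Lemma~\ref{lm:cover} hold by Lemma~\ref{lm:short}.

For the third, consider a subchain with ends $\Lambda_i\supseteq\Lambda_j$ and the inclusions
\[ B(\Lambda_0,\Lambda_r)\subseteq B(\Lambda_0,\Lambda_j)\subseteq B(\Lambda_i,\Lambda_j). \]
By Lemma~\ref{lm:pair}, the first two complexes map to $B(\Lambda_0)$ by $k$-isomorphisms, and the last two map to $B(\Lambda_j)$ by $k$-isomorphisms. So both inclusions are $k$-isomorphisms. The proposition is now the conclusion of Lemma~\ref{lm:cover} for the chain $q=(M)$.
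\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pid}]
Localizations of $A$ are again principal ideal domains, so we can apply Proposition~\ref{prop:localization} repeatedly. Thus $B(M)\to B(M[1/f])$ is a $k$-isomorphism for every non-zero $f\in A$. The directed union of these complexes is $B(M\otimes_A\KK)$, where $\KK$ is the field of fractions of $A$. It is $(n-2)$-connected by Theorem~\ref{thm:field}. Hence $B(M)$ is $k$-connected, which is item 1. Item 2 follows from Proposition~\ref{prop:congruence} with $Z=B(\overline M)$. This completes the induction.
\end{proof}

\section{Application to general linear groups}
\label{sec:stability}

\subsection{Split partial bases and stability}

To obtain stabilizers that are general linear groups, we add complements to the partial bases.

\begin{definition}
For a free $R$-module $M$, let $W(M)$ be the complex whose vertices are the pairs $(v,\varphi)\in M\times\mathrm{Hom}_R(M,R)$ with $\varphi(v)=1$, and whose simplices are the sets $\sigma=\{(v_i,\varphi_i)\}_i$ with $\varphi_i(v_j)=0$ for $i\neq j$. Put $M_\sigma=\bigcap_i\ker\varphi_i$.
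\end{definition}

The module $M_\sigma$ is free of rank $\rk M-|\sigma|$, and $\Lk_{W(M)}(\sigma)\cong W(M_\sigma)$. The proof of the next proposition adapts the covering argument used for hyperbolic sequences by Charney \cite{Cha} and by Mirzaii and van der Kallen \cite{MvdK}.

\begin{proposition}
\label{prop:split}
Let $(a,b)=(2,3)$ if $A$ is a field, and $(a,b)=(3,6)$ otherwise. If $k\geq -1$ and $M$ is free of rank $n\geq ak+b$, then $W(M)$ is $\mathrm{wCM}_{k+1}$.
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:field} and~\ref{thm:pid}, $B(R^m)$ is $j$-connected whenever $m\geq aj+b$. We argue by induction on $k$, the case $k=-1$ being clear. The condition on links holds by induction, so we only have to show that $W=W(M)$ is $k$-connected.

For $\omega\in B(M)$, let $W_\omega\subseteq W$ be the full subcomplex on the vertices $(v,\varphi)$ with $\varphi(\omega)=0$. It is an inflation of $W(M/\omega R)$. Consider
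\[ Y=\bigcup_{\omega\in B(M)}\omega\times W_\omega=\bigcup_{\sigma\in W}B(M_\sigma)\times\sigma. \]
Since $B(M_\sigma)$ is $(k-|\sigma|)$-connected, the projection $Y\to W$ is $k$-connected by Lemma~\ref{lm:cells}. It suffices to factor it through a $k$-connected space.

For each vertex $w\in B(M)$, choose a vertex $x_w=(w,\psi_w)$ of $W$. Its link lies in $W_w$, and it is the image of a section $W(M/wR)\to W_w$. By induction, the link of a simplex $\sigma$ of $W(M/wR)$ is $(k-|\sigma|)$-connected, since $n-1-|\sigma|\geq a(k-|\sigma|)+b$. So the section is a $k$-isomorphism by Lemma~\ref{lm:inflation}, and
\[ D(w)=W_w\cup\big(x_w*\Lk_W(x_w)\big) \]
is $k$-connected. For $|\omega|\geq 2$ put $D(\omega)=W_\omega$. As $n-|\omega|\geq a(k+1-|\omega|)+b$, this complex is $(k+1-|\omega|)$-connected by induction and Lemma~\ref{lm:inflation}.

By Lemma~\ref{lm:cells}, the projection from $Y'=\bigcup_\omega\omega\times D(\omega)$ to $B(M)$ is $(k+1)$-connected. Hence $Y'$ is $k$-connected. Since $Y\subseteq Y'\subseteq B(M)\times W$, we are done.
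\end{proof}

\begin{theorem}
\label{thm:stability}
Let $A$ be a principal ideal domain and $F$ a free group. The map
\[ H_i(\GL_n(A[F]);\ZZ)\longrightarrow H_i(\GL_{n+1}(A[F]);\ZZ) \]
is surjective for $n\geq 3i+4$ and bijective for $n\geq 3i+5$. If $A$ is a field, it is surjective for $n\geq 2i+1$ and bijective for $n\geq 2i+2$.
\end{theorem}

\begin{proof}
Let $(a,b)$ be as in Proposition~\ref{prop:split} and put $c=b-2$. Let $W_m$ be the $(m-1)$-skeleton of the semisimplicial set of ordered simplices of $W(R^{c+m})$. We apply \cite[Theorem 3.1]{RWW} to the homogeneous category of free $R$-modules and injections with a chosen free complement. It states that if $a\geq 2$ and $W_m$ is $\lfloor(m-2)/a\rfloor$-connected for all $m\geq1$, then $H_i(\GL_{c+m}(R);\ZZ)\to H_i(\GL_{c+m+1}(R);\ZZ)$ is surjective for $m\geq ai$ and bijective for $m\geq ai+1$.

Put $k=\lfloor(m-2)/a\rfloor$. Then $c+m\geq ak+b$, so $W(R^{c+m})$ is $\mathrm{wCM}_{k+1}$. The semisimplicial set of ordered simplices of such a complex is $k$-connected \cite[Proposition 2.14]{RWW}. Since $k\leq m-2$, so is $W_m$.
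\end{proof}

\begin{remark}
The same connectivity is the hypothesis of the stability theorems with abelian and polynomial coefficients in \cite{RWW}, so these apply as well. Taking $A=\KK[t,t^{-1}]$, Theorem~\ref{thm:stability} also covers the group algebras $\KK[F\times\ZZ]$.
\end{remark}

\subsection{The integral group ring}

We can now transfer the known $K$-theory of $\ZZ[F]$ to matrices of a fixed size.

\begin{corollary}
Let $F$ be free of finite rank $r$ and let $n\geq 3i+5$. Then $H_i(\GL_n(\ZZ[F]);\ZZ)$ is finitely generated, and its rank is the coefficient of $t^i$ in
\[ (1+t)^r\prod_{j\geq 1}\frac{1+t^{4j+1}}{(1-t^{4j+2})^r}. \]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:stability}, this is the homology of the connected $H$-space $B\GL(\ZZ[F])^+$. By \cite{Wal}, its homotopy groups are $K_j(\ZZ[F])\cong K_j(\ZZ)\oplus K_{j-1}(\ZZ)^r$ for $j\geq 1$. The groups $K_j(\ZZ)$ are finitely generated \cite{QuiFG}. They have rank one for $j=0,5,9,13,\ldots$ and rank zero otherwise \cite{Borel}. So the space has finite type, and its rational homology is the free graded-commutative algebra on its rational homotopy groups.
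\end{proof}

The following is an analog for free groups of Suslin's theorem on polynomial and Laurent polynomial rings \cite{Sus}.

\begin{corollary}
For $n\geq 10$, every matrix in $\GL_n(\ZZ[F])$ is a product of elementary matrices and a matrix $\mathrm{diag}(\pm g,1,\ldots,1)$ with $g\in F$.
\end{corollary}

\begin{proof}
Write $\GL_m$ and $E_m$ for the groups over $R=\ZZ[F]$, and let $m\geq 6$. The complex $B(R^m)$ is connected by Theorem~\ref{thm:pid}, and $\GL_m$ is transitive on its oriented edges. So $\GL_m$ is generated by the stabilizer of $e_m$ and an element of $E_m$ that sends $e_m$ to $e_{m-1}$. Hence it is generated by $\GL_{m-1}$ and $E_m$. The group $E_m$ is generated by the unipotent subgroups of the last row and the last column, so $\GL_{m-1}$ normalizes it. Thus $E_m$ is normal in $\GL_m$, and $\GL_m=E_m\cdot\GL_5$.

By Whitehead's lemma, $[\GL_5,\GL_5]\subseteq E_{10}$. Since $E_n$ is perfect, we get $\GL_n/E_n=H_1(\GL_n;\ZZ)$, and this group is $K_1(R)$ by Theorem~\ref{thm:stability}. Every element of $K_1(R)$ is represented by a unit $\pm g$, because the Whitehead group of $F$ vanishes \cite{Sta}.
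\end{proof}

We have no reason to think that the bound in Theorem~\ref{thm:pid} is optimal.

\begin{question}
Is there a constant $c$ such that $B(\ZZ[F]^n)$ is $(n-c)$-connected for all $n$?
\end{question}

An extension of \cite{Friedrich} to manifolds with free fundamental group would need a version of our results for quadratic modules.

\begin{question}
\label{q:unitary}
Does the connectivity of the complex of hyperbolic sequences in the hyperbolic quadratic module of rank $2g$ over $\ZZ[F]$ tend to infinity with $g$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{Projective modules over free groups are free}, J. Algebra \textbf{1} (1964).

\bibitem{Bjo} A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in: Matroid applications, Cambridge Univ. Press, 1992.

\bibitem{BWW} A. Bj\"orner, M. L. Wachs and V. Welker, \emph{Poset fiber theorems}, Trans. Amer. Math. Soc. \textbf{357} (2005).

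\bibitem{Borel} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974).

\bibitem{Cha} R. Charney, \emph{A generalization of a theorem of Vogtmann}, J. Pure Appl. Algebra \textbf{44} (1987).

\bibitem{Cohn64} P. M. Cohn, \emph{Free ideal rings}, J. Algebra \textbf{1} (1964).

\bibitem{Cohn66} P. M. Cohn, \emph{On the structure of the $\GL_2$ of a ring}, Publ. Math. IH\'ES \textbf{30} (1966).

\bibitem{Friedrich} N. Friedrich, \emph{Homological stability of automorphism groups of quadratic modules and manifolds}, Doc. Math. \textbf{22} (2017).

\bibitem{GRW} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{vdK} W. van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. \textbf{60} (1980).

\bibitem{Maazen} H. Maazen, \emph{Homology stability for the general linear group}, Ph.D. thesis, Utrecht, 1979.

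\bibitem{MvdK} B. Mirzaii and W. van der Kallen, \emph{Homology stability for unitary groups}, Doc. Math. \textbf{7} (2002).

\bibitem{PW} K. I. Piterman and V. Welker, \emph{Posets arising from decompositions of objects in a monoidal category}, arXiv preprint, 2024.

\bibitem{Qui73} D. Quillen, \emph{Higher algebraic $K$-theory. I}, in: Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem{QuiFG} D. Quillen, \emph{Finite generation of the groups $K_i$ of rings of algebraic integers}, in: Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem{Qui78} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978).

\bibitem{RWW} O. Randal-Williams and N. Wahl, \emph{Homological stability for automorphism groups}, Adv. Math. \textbf{318} (2017).

\bibitem{Ses} C. S. Seshadri, \emph{Triviality of vector bundles over the affine space $K^2$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958).

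\bibitem{Sil} J. R. Silvester, \emph{On the $K_2$ of a free associative algebra}, Proc. London Math. Soc. (3) \textbf{26} (1973).

\bibitem{Sta} J. Stallings, \emph{Whitehead torsion of free products}, Ann. of Math. (2) \textbf{82} (1965).

\bibitem{Sus} A. A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. \textbf{11} (1977).

\bibitem{Wal} F. Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. (2) \textbf{108} (1978).

\end{thebibliography}

\end{document}
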